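# A short proof of the Clark–Hurder–Lukina generalization of Bing's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Hurder and Lukina proved that an $M$-like matchbox manifold is an inverse limit of finite coverings of closed manifolds with fundamental group $\pi_1(M)$. We replace their proof by a short degree argument, which shows that these manifolds can be taken homotopy equivalent to $M$. We also give a direct proof of the weak solenoid theorem from which their argument starts.

## 1. Introduction

A *closed manifold* is a compact connected topological manifold without boundary. An *$\varepsilon$-map* is a continuous surjection whose fibres have diameter less than $\varepsilon$. A compact metric space is *$M$-like* if it has an $\varepsilon$-map onto $M$ for every $\varepsilon>0$.

A *matchbox manifold* of dimension $n\ge1$ is a compact connected metric space, not itself a manifold, that is covered by *charts*. A chart is an open set identified with $\mathbb R^n\times T$, where $T$ is compact and totally disconnected. The matchbox manifold is *smooth* if the changes of charts are smooth along $\mathbb R^n$, with derivatives continuous in all variables. A *weak solenoid* of dimension $n$ is the inverse limit of a sequence of closed $n$-manifolds and covering maps of degree greater than one.

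**Theorem.** *Let $M$ be a closed $n$-manifold and $X$ an $M$-like matchbox manifold of dimension $n$. Then*
$$X\cong\varprojlim\,(N_0\leftarrow N_1\leftarrow N_2\leftarrow\cdots),$$
*where each $N_j$ is a closed $n$-manifold homotopy equivalent to $M$, and each bonding map is a covering of finite degree greater than one.*

This contains the following results of Clark, Hurder and Lukina [4], which generalize a theorem of Bing [2] on circle-like continua. Numbering refers to the arXiv version of November 2018.

* **[4, Theorem 1.8]** is the same statement with the weaker conclusion $\pi_1N_j\cong\pi_1M$. In particular, $\pi_1M$ is isomorphic to a proper subgroup of finite index in itself.
* **[4, Theorem 1.9]** says that if $M$ is aspherical and satisfies the Borel conjecture, then $X$ is an inverse limit of self-coverings of $M$ of degree greater than one. Indeed, each $N_j$ is then homeomorphic to $M$.
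* **[4, Theorems 6.1 and 6.6]** say that $\text{pro-}\pi_k(X,x)$ is represented by a sequence of endomorphisms of $\pi_kM$. Indeed, for any $x=(x_j)$ it is represented by the groups $\pi_k(N_j,x_j)\cong\pi_kM$. For $k\ge2$ the bonding maps are isomorphisms.

### The previous proof

The only earlier proof I know is that of [4]. It begins by quoting the following result, proved for smooth matchbox manifolds in [5, Corollary 1.6].

**Proposition.** *If an $n$-dimensional matchbox manifold has, for every $\varepsilon>0$, an $\varepsilon$-map onto some closed $n$-manifold, then it is a weak solenoid of dimension $n$.*

Sections 3–7 of [4] then compare the solenoid presentation with a second inverse sequence, supplied by a theorem of Mardešić and Segal. The comparison uses the almost commutative diagrams of Mioduszewski, Fort–McCord and Rogers–Tollefson, together with pro-groups, leafwise Riemannian geometry and an approximate homotopy lifting property. The Proposition itself is proved in [5] by showing that the holonomy pseudogroup is equicontinuous and applying the structure theory of [3, 6].

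### What is new

Section 2 replaces the whole argument of [4]. Its point is that if a covering of closed $n$-manifolds factors through $M$ up to homotopy, then $M$ is homotopy equivalent to an intermediate covering space. None of the tools just listed is needed, and the conclusion is stronger. A reader who accepts the Proposition, as [4] does, can stop after Section 2.

Section 3 proves the Proposition directly, by straightening the fibres of an $\varepsilon$-map. Thus no result of [3–6] is assumed. For smooth $X$, the setting of those papers, the entire proof uses only textbook topology. To cover non-smooth $X$ as well, one bump function is replaced by a theorem of Edwards and Kirby [7].

Several ingredients have antecedents. Lemma 1 goes back to Eilenberg [8]. The degree-one argument inside Lemma 2 is classical; compare Berstein and Ganea [1]. Lemma 3 is a form of the transverse Cantor foliations of [3, 6], and Lemma 4 is a form of [5, Proposition A.1]. All four are proved here.

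## 2. Proof of the Theorem

A closed manifold is a neighbourhood retract in some Euclidean space and has the homotopy type of a CW complex [9, Appendix]. In particular, sufficiently close maps into it are homotopic.

**Lemma 1.** *Let $X$ be a compact metric space, $Y$ a Euclidean space or a closed manifold, $\varphi\colon X\to Y$ a map, and $\delta>0$. There is $\varepsilon>0$ such that, for every $\varepsilon$-map $f\colon X\to Z$ onto a metric space, some map $g\colon Z\to Y$ satisfies $d(gf,\varphi)<\delta$.*

*Proof.* First let $Y$ be Euclidean. Choose $\varepsilon$ so that $d(x,x')<\varepsilon$ implies $|\varphi(x)-\varphi(x')|<\delta$. The set
$$O_x=Z\setminus f\bigl(\{x':d(x,x')\ge\varepsilon\}\bigr)$$
is an open neighbourhood of $f(x)$. Take a finite partition of unity $(\rho_j)$ on $Z$ subordinate to sets $O_{x_j}$, and put $g=\sum_j\rho_j\,\varphi(x_j)$. If $\rho_j(f(x))>0$, then $d(x,x_j)<\varepsilon$. Hence $|gf(x)-\varphi(x)|<\delta$.

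If $Y$ is a closed manifold, embed it as a neighbourhood retract and do the same with a smaller $\delta$. Since $f$ is onto, $g(Z)$ lies near $Y$, and we compose $g$ with the retraction. ∎

**Lemma 2.** *Let $A\xrightarrow{h}M\xrightarrow{g}B$ be maps of closed $n$-manifolds such that $gh$ is homotopic to a covering map $c$. Then $c$ is a composite of coverings $A\to N\to B$, where $N$ is a closed manifold homotopy equivalent to $M$.*

*Proof.* Let $N\to B$ be the connected covering with group $g_*\pi_1M$. Lift $g$ to $N$, and then lift the homotopy $gh\simeq c$. It ends at a lift $A\to N$ of $c$. This lift is a covering, so $N$ is closed.

We may therefore replace $B$ by $N$, assume that $g$ is onto on $\pi_1$, and show that $g$ is a homotopy equivalence. For this we may also assume that $A$ is orientable, by passing to its orientation cover if necessary.

The pullback
$$P=\{(m,a)\in M\times A: g(m)=c(a)\}$$
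is a finite cover of $M$. It is connected because $g$ is onto on $\pi_1$. Let $r\colon P\to A$ be the projection. Lift the homotopy $c\simeq gh$ through $c$ to a homotopy from $\mathrm{id}_A$ to a map $e$ with $ce=gh$. Then $s=(h,e)$ maps $A$ to $P$, and
$$rs\simeq \mathrm{id}_A. \tag{1}$$

So $H_n(A;\mathbb Z)=\mathbb Z$ is a direct summand of $H_n(P;\mathbb Z)$. Hence $P$ is orientable and $\deg s=\pm1$. A map of degree $\pm1$ is onto on $\pi_1$: it lifts to the covering defined by its image, whose number of sheets must be finite and must divide the degree. By (1), $s$ and $r$ are therefore isomorphisms on $\pi_1$.

A loop in $M$ killed by $g$ lifts to a loop in $P$ killed by $r$, so it is null-homotopic. Thus $g$ is an isomorphism on $\pi_1$. (This is all that [4, Theorem 1.8] requires.)

For the higher homotopy groups, lift $s$ and $r$ to proper maps $\tilde s,\tilde r$ of the universal covers, with $\tilde r\tilde s$ properly homotopic to the identity. Then $\tilde s$ has degree $\pm1$ and is injective on homology. It is also surjective on homology, by Poincaré duality and the formula
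$$\tilde s_*\bigl([\tilde A]\frown\tilde s^*\alpha\bigr)=\pm[\tilde P]\frown\alpha,\qquad \alpha\in H_c^*(\tilde P;\mathbb Z).$$
By Whitehead's theorem $\tilde s$ is a homotopy equivalence. So $s$, $r$ and $g$ are isomorphisms on all higher homotopy groups, and $g$ is a homotopy equivalence. ∎

**Proof of the Theorem.** By the Proposition, $X=\varprojlim B_k$ is a weak solenoid. Let $p_k\colon X\to B_k$ be the projections and $c_{kl}\colon B_l\to B_k$ the coverings. The maps $p_k$ are onto, and the diameters of their fibres tend uniformly to $0$.

Fix $k$, and choose $\delta>0$ so that $2\delta$-close maps into $B_k$ are homotopic. Since $X$ is $M$-like, Lemma 1 with $\varphi=p_k$ gives maps $f\colon X\to M$ and $g\colon M\to B_k$ such that
$$d(gf,p_k)<\delta .$$
Lemma 1 with $\varphi=f$ gives $l>k$ and $h\colon B_l\to M$ with $hp_l$ so close to $f$ that
$$d(ghp_l,gf)<\delta .$$
Since $p_k=c_{kl}p_l$ and $p_l$ is onto, $d(gh,c_{kl})<2\delta$. Hence $gh\simeq c_{kl}$. By Lemma 2, $c_{kl}$ factors into coverings $B_l\to N_0\to B_k$ with $N_0\simeq M$.

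Repeat with $l+1$ in place of $k$, and so on. This gives a tower of coverings
$$B_k\leftarrow N_0\leftarrow B_l\leftarrow B_{l+1}\leftarrow N_1\leftarrow\cdots$$
with every $N_j\simeq M$. Both the $B$'s and the $N$'s are cofinal, so $X\cong\varprojlim N_j$. Each covering $N_{j+1}\to N_j$ has one of the original bonding maps as a factor, so its degree exceeds one. ∎

## 3. A direct proof of the Proposition

Let $X$ be an $n$-dimensional matchbox manifold. We write $(u,t)$ for the coordinates in a chart $\mathbb R^n\times T$, and $D_r\subset\mathbb R^n$ for the closed ball of radius $r$ about $0$.

### Aligned charts

The *plaques* $\mathbb R^n\times\{t\}$ are the components of a chart. So near a common point of two charts, the coordinates $t$ and $t'$ have the same level sets. Say that the charts *agree* at that point if, on some neighbourhood of it, also
$$u(x)=u(y)\iff u'(x)=u'(y).$$
A family of charts is *aligned* if any two agree at all their common points. Agreement is unaffected by restricting a chart to a set (open ball) $\times$ (clopen set) and reparametrizing the ball as $\mathbb R^n$.

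Suppose that an aligned family covers a compact set $K$. We may take the family finite, with charts $(u_i,t_i)$, and rescale so that the sets $V_i=\{|u_i|<1\}$ cover $K$. For $x\in V_i$ and $z$ near $x$, define in the $i$th chart
$$[x,z]=(u_i(x),t_i(z)).$$
This is the point obtained by sliding $z$ along its plaque to the transversal through $x$. It tends to $x$ uniformly as $d(x,z)\to0$.

There is $\eta>0$ such that, for $d(x,z)<\eta$, the point $[x,z]$ is defined and independent of the choice of $V_i\ni x$. Indeed, by compactness of $\overline V_i\cap\overline V_j$, the three nearby points $x$, $z$, $[x,z]$ lie in a set on which charts $i$ and $j$ have the same level sets of both coordinates.

**Lemma 3.** *$X$ is covered by an aligned family.*

*Proof.* Suppose that a compact set $K$ is covered as above, and let $Q=D_1\times T$ in a further chart $\mathbb R^n\times T$. Finitely many such sets $Q$ cover $X$, so by induction it suffices to cover $K\cup Q$ by an aligned family.

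It is enough to change the coordinate $u$ of the new chart so that this chart agrees with the old ones at each point of $K\cap Q$. Agreement then holds on a neighbourhood $G$ of $K\cap Q$. Choose neighbourhoods of $K$ and $Q$ whose intersection lies in $G$. Restrictions of the old charts inside the first, and of the new chart inside the second, form the required family.

Fix $s\in T$ and let $C=\{v:(v,s)\in K\cap Q\}$. Choose a bounded open set $O\supset C$ with $\overline O\times\{s\}\subset\bigcup V_i$. For $t$ near $s$, define $h_t\colon\overline O\to\mathbb R^n$ by
$$(h_t(v),s)=[(v,t),(v,s)].$$
Thus, whenever $(v,t)\in V_i$,
$$u_i(h_t(v),s)=u_i(v,t). \tag{2}$$
Each $u_i$ is injective on the plaques of its chart. So (2) and compactness show that the maps $h_t$ are injective on balls of a fixed radius. They also tend uniformly to the inclusion as $t\to s$. Hence they are embeddings for $t$ near $s$.

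For $t$ in a small clopen neighbourhood $S$ of $s$, there are homeomorphisms $H_t$ of $\mathbb R^n$, continuous in $t$, that equal $h_t$ on a fixed open neighbourhood $O'$ of $C$:

* If $X$ is smooth, (2) shows that $h_t$ tends to the inclusion in $C^1$. Take the diffeomorphisms $H_t=\mathrm{id}+\rho\cdot(h_t-\mathrm{id})$, where $\rho$ is a smooth bump function supported in $O$ and equal to $1$ near $C$.
* In general, use the Edwards–Kirby theorem [7, Theorem 5.1] in its standard extension form: for compact $C'\subset O$, every embedding $O\to\mathbb R^n$ close enough to the inclusion coincides on $C'$ with a homeomorphism of $\mathbb R^n$ that depends continuously on the embedding. Take $C'$ to be a neighbourhood of $C$.

Shrink $S$ so that $K\cap(D_1\times S)\subset O'\times S$. On $\mathbb R^n\times S$ use the new coordinate $u'(v,t)=H_t(v)$. By (2), the resulting chart agrees with the old ones on $O'\times S$. Finitely many such sets $S$ cover $T$, and after making them disjoint we obtain $u'$ on the whole chart. ∎

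### Straightening the fibres

**Lemma 4.** *Let $M$ be a closed $n$-manifold, and let $h\colon D_3\to M$ and $g\colon M\to\mathbb R^n$ be maps with $|gh(v)-v|<\frac12$ for all $v$. Let $W$ be the component of $\{|g|<\frac52\}$ that contains $h(D_2)$. Then $W\subset h(D_3)$.*

*Proof.* Use homology modulo $2$. For $y\notin h(\partial D_3)$, consider the local degree
$$\deg_yh=h_*[D_3]\in H_n(M,M\setminus\{y\})=\mathbb Z/2.$$
It is locally constant in $y$ and vanishes outside $h(D_3)$. Since $W$ is connected and misses $h(\partial D_3)$, it suffices to find one $y\in W$ with $\deg_yh\ne0$.

Let $Z=g^{-1}(0)$. The map $gh\colon(D_3,\partial D_3)\to(\mathbb R^n,\mathbb R^n\setminus\{0\})$ is linearly homotopic to the inclusion. So $h_*[D_3]\ne0$ in $H_n(M,M\setminus Z)$. As $Z$ is compact, a class in this group is determined by its restrictions to the points of $Z$ [9, Lemma 3.27]. Hence $\deg_yh\neq0$ for some $y\in Z$. Then $y=h(v)$ with $gh(v)=0$, so $|v|<\frac12$ and $y\in W$. ∎

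**Proof of the Proposition.** Fix a finite aligned family of charts $\mathbb R^n\times T_i$ whose sets $V_i$ cover $X$. Let $f\colon X\to M$ be an $\varepsilon$-map onto a closed $n$-manifold. Take $\varepsilon<\eta$ so small that, for every $i$:

* the $\varepsilon$-neighbourhood of $V_i$ lies in $D_2\times T_i$;
* there is $g_i\colon M\to\mathbb R^n$ with $|g_if(v,t)-v|<\frac12$ on $D_3\times T_i$.

The second condition comes from Lemma 1, applied to a Tietze extension to $X$ of $u_i|_{D_3\times T_i}$.

By Lemma 4, each $t\in T_i$ determines a component $W_i(t)$ of $\{|g_i|<\frac52\}$ with
$$f(D_2\times\{t\})\subset W_i(t)\subset f(D_3\times\{t\}). \tag{3}$$
These components are open, so $t\mapsto W_i(t)$ is locally constant. Its level sets form a finite clopen partition $\mathcal S_i$ of $T_i$.

Define the straightened fibre through $x\in X$ by
$$F(x)=\{[x,z]: f(z)=f(x)\}.$$
It does not depend on a choice of chart. We claim that
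$$F(x)=\{v\}\times S\qquad\text{if } x=(v,t)\in V_i\text{ and } t\in S\in\mathcal S_i. \tag{4}$$
Suppose $f(z)=f(x)$. Then $z\in D_2\times\{s\}$ for some $s\in T_i$. By (3), both $W_i(s)$ and $W_i(t)$ contain $f(x)$, so they are equal and $s\in S$. Conversely, suppose $s\in S$. Then $f(x)\in W_i(t)=W_i(s)$, so (3) gives $z\in D_3\times\{s\}$ with $f(z)=f(x)$. In both cases $[x,z]=(v,s)$, which proves (4).

By (4), the sets $F(x)$ partition $X$ and each $V_i$ is a union of them. Let $B$ be the quotient space. It is compact and connected. It is Hausdorff, because the compact set $F(x)$ has arbitrarily small saturated neighbourhoods of the form (open ball) $\times\,S$. The image of $V_i$ is open in $B$ and homeomorphic to $\operatorname{int}D_1\times\mathcal S_i$, a finite disjoint union of open balls. So $B$ is a closed $n$-manifold.

As $\varepsilon\to0$, the diameters of the sets $F(x)$ tend uniformly to $0$. By (4), so do those of the sets $S$. We can therefore carry out the construction for a sequence $\varepsilon_k\to0$, with quotients $B_k$, so that each partition $\mathcal S_i^{k+1}$ refines $\mathcal S_i^k$. Over the image of $V_i$, the induced map $B_{k+1}\to B_k$ is the natural map
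$$\operatorname{int}D_1\times\mathcal S_i^{k+1}\longrightarrow\operatorname{int}D_1\times\mathcal S_i^{k},$$
so it is a finite covering.

The map $X\to\varprojlim B_k$ is injective because the fibres shrink to points, and surjective by compactness. Hence it is a homeomorphism. Since $X$ is not a manifold, infinitely many of the coverings have degree greater than one. Passing to a subsequence finishes the proof. ∎

## 4. Two remarks on the statement

**Dimension.** The hypothesis $\dim M=n$ is implicit in [4], and it cannot be dropped. Divide a circle into short arcs $I$, and map each $I$ onto $I\times S^1$ by a Peano curve that sends each endpoint $a$ to $(a,1)$. This gives maps of the circle onto the $2$-torus with arbitrarily small fibres. So the dyadic solenoid is torus-like, although no closed $1$-manifold has fundamental group $\mathbb Z^2$.

**Basepoints.** A separate statement, [4, Theorem 1.7], asserts that $\text{pro-}\pi_1(X,x)$ is independent of $x$. We do not use it, and for strict isomorphism of pro-groups it fails.

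To see this, take the Klein bottle solenoid of [4, §8.2], given by the subgroups $G_k=\langle a^{3^k},b\rangle$ of $G=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. A $3$-adic integer $m=(m_k)$ determines another basepoint, with groups $H_k=\langle a^{3^k},a^{2m_k}b\rangle$. If $2m\notin\mathbb Z$, then $\bigcap_j H_j=\langle b^2\rangle$ is central in $G$. A pro-isomorphism would give an injective homomorphism $G_k\to G$, for some $k$, sending $b$ into $\bigcap_j H_j$. This is impossible, since $b$ is not central in $G_k$. The consequences listed in Section 1 are unaffected and hold at every basepoint.
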